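\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

\begin{document}

\title[]{Operator convexity, complete monotonicity and averages of random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the continuous functions whose expected value at a sample mean is completely monotone in the sample size for every distribution. Up to an affine term they are the mixtures of quadratic-over-linear functions, and for them the inequalities hold pointwise. On the line they are exactly the operator convex functions, which yields a characterization of operator convexity by Bernstein polynomials. It follows that the log-convexity of $p$-th moments conjectured by Lamkin and Tkocz extends to Hankel minors of all sizes if and only if $p\in[-1,0]\cup[1,2]$. We also prove a three-term inequality for averages of positive definite matrices.
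\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ and exchangeable random vectors $X_1,X_2,\dots$, put
\[
\bar X_k=\frac{X_1+\dots+X_k}{k}\qquad\text{and}\qquad \al_k=\E f(\bar X_k).
\]
Among continuous functions, the convex ones are precisely those for which $(\al_k)$ is always nonincreasing. Lamkin and Tkocz \cite{LT} begin their paper by asking about inequalities that involve more than two terms of this sequence. For i.i.d.\ positive variables they proved that $(\al_k)$ is log-convex when $f$ is the Laplace transform of a positive measure, and they conjectured the same for $f(x)=x^p$ with $p>1$. Special distributions were treated in \cite{JL,Ouimet}. Gon\c{c}alves, Madrid and Ramos \cite{GMR} proved the conjecture and its pointwise version, by comparing products of block averages in convex order. For general convex $f$ log-convexity fails \cite[Remark 9]{LT}, although on the line Popoviciu's inequality \cite{Pop} still gives $\al_1+\al_3\geq2\al_2$.

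These results concern convexity or log-convexity in $k$. We consider the inequalities of all orders at once, for arbitrary continuous $f$ in any dimension. For \emph{unnormalized} sums, alternating inequalities of every order follow directly from Laplace transforms; see \cite{NS} and the references there. Dividing by the sample size changes the answer. We show that the full family of inequalities fails for $e^{-x}$ and $x^3$, and that on the line it singles out the operator convex functions of L\"owner and Kraus, although no matrices occur in the question. We do not attempt a classification for a fixed finite order.

\subsection{Main results}
Write $\Delta\al_k=\al_k-\al_{k+1}$. We call a finite or infinite sequence \emph{completely monotone} if
\[
\Delta^j\al_k=\sum_{i=0}^j(-1)^i\binom ji\al_{k+i}\geq0
\]
for all $j,k\geq1$ for which the sum is defined. No sign is imposed on $\al_k$ itself. By Hausdorff's theorem, an infinite sequence that is bounded below is completely monotone if and only if
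\begin{equation}\label{eq:haus}
\al_k=\al_\infty+\int_{[0,1)}u^{k-1}\,d\mu(u)
\end{equation}
for a finite positive measure $\mu$.

Let $\Omega\subset\R^d$ be open and convex. After a translation we assume that $0\in\Omega$, so that the polar set $\Omega^\circ=\{\theta:\theta\cdot x\leq1\text{ for all }x\in\Omega\}$ is compact.

\begin{theorem}\label{thm:main}
For a continuous function $f:\Omega\to\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] For all $m$ and all $x_1,\dots,x_m\in\Omega$, the sequence
\begin{equation}\label{eq:point}
\binom mk^{-1}\sum_{\substack{A\subset\{1,\dots,m\}\\|A|=k}}f\Big(\frac1k\sum_{i\in A}x_i\Big),\qquad k=1,\dots,m,
\end{equation}
is completely monotone.
\item[(ii)] For every i.i.d.\ sequence taking finitely many values in $\Omega$, the sequence $(\E f(\bar X_k))_{k\geq1}$ is completely monotone.
\item[(iii)] There are $b\in\R^d$ and a finite measure $M$ on $\Omega^\circ$, with values in the positive semidefinite $d\times d$ matrices, such that
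\begin{equation}\label{eq:rep}
f(x)=f(0)+b\cdot x+\int_{\Omega^\circ}\frac{x^{T}dM(\theta)\,x}{1-\theta\cdot x},\qquad x\in\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

Taking expectations in (i) shows that $(\al_k)$ is then completely monotone for every exchangeable sequence in $\Omega$ for which the $\al_k$ are finite.

A function $f$ on an interval is \emph{operator convex} if $tf(A)+(1-t)f(B)-f(tA+(1-t)B)$ is positive semidefinite for $0\leq t\leq1$ and all Hermitian matrices $A,B$, of any size, with spectra in the interval. By the theorems of L\"owner, Kraus, and Bendat and Sherman \cite{Kraus,BS} (see also \cite[Chapter V]{Bhatia}), the operator convex functions on an open interval $\Omega\ni0$ are exactly those of the form \eqref{eq:rep} with $d=1$. In this dimension, variables with two fixed values already suffice. Let
\[
B_kf(q)=\sum_{i=0}^k\binom ki q^i(1-q)^{k-i}f(i/k)
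\]
be the Bernstein polynomials of $f$. They are nonincreasing in $k$ when $f$ is convex \cite{Temple}.

\begin{theorem}\label{thm:bern}
A continuous function $f:[0,1]\to\R$ is operator convex if and only if $(B_kf(q))_{k\geq1}$ is completely monotone for every $q\in[0,1]$.
\end{theorem}

We have not found either characterization in the literature. The simplest third-order inequality contained in them is
\[
\sum_{i}f(x_i)+3\sum_{i<j<l}f\Big(\frac{x_i+x_j+x_l}3\Big)\geq2\sum_{i<j}f\Big(\frac{x_i+x_j}2\Big)+4f\Big(\frac{x_1+x_2+x_3+x_4}4\Big),
\]
with indices in $\{1,2,3,4\}$. It holds for all operator convex $f$, and fails for the convex function $\max(x,0)$ at the points $1,1,1,-2$.

We derive (i) from an exact formula, obtained by deleting the points one at a time with probabilities that depend on their values. Weights depending on the data are also the key to \cite{GMR}. For $f(x)=1/x$ our argument is related to the ordering of normalized spacings of exponential variables due to Pledger and Proschan \cite{PP}. Most of the work lies in the converse statements, which produce the measure $M$, and with it the analyticity of $f$, from finite sums of values of $f$.

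\subsection{Applications}
For i.i.d.\ positive random variables with $\E X_1^p<\infty$, let $\beta_k(p)=\E\bar X_k^{\,p}$. By \cite{LT,GMR}, the $2\times2$ minors of the Hankel matrix $(\beta_{i+j-1}(p))_{i,j\geq1}$ are nonnegative whenever $p\notin(0,1)$. We can now say when this persists for all minors.

\begin{corollary}\label{cor:mom}
All minors of $(\beta_{i+j-1}(p))_{i,j\geq1}$ are nonnegative, for every such distribution, if and only if $p\in[-1,0]\cup[1,2]$. For these exponents,
\[
\beta_k(p)=\int_{[0,1]}u^{k-1}\,d\mu(u)
\]
for a positive measure $\mu$. For any other $p$, some two-point distribution gives a negative minor. For $0<p<1$ the sequence $(-\beta_k(p))_{k\geq1}$ is completely monotone.
\end{corollary}

Indeed, by Stieltjes' theorem all minors are nonnegative exactly when $(\beta_{k+1}(p))_{k\geq0}$ is the moment sequence of a positive measure on $[0,\infty)$. For a bounded sequence that measure is supported in $[0,1]$. It remains to use \eqref{eq:haus}, the two theorems, and the facts that $x^p$ is operator convex on $(0,\infty)$ exactly for $p\in[-1,0]\cup[1,2]$ and that $-x^p$ is operator convex for $0<p<1$ \cite[Chapter V]{Bhatia}.

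There are no further linear inequalities valid for the whole class. If $X_1=1$ with probability $u$ and $X_1=T$ otherwise, then $\beta_k(-1)\to u^k$ as $T\to\infty$. Hence $\sum_{k\leq m}c_k\al_k\geq0$ holds for all $\Omega$, $f$ and distributions as in (ii) if and only if the polynomial $\sum_kc_ku^{k-1}$ is nonnegative on $[0,1]$ and vanishes at $1$.

The exponent $-1/2$ has a geometric meaning. Let $B_r^k$ be the unit ball of $\ell_r^k$, where $0<r\leq2$. The density proportional to $e^{-|x|^r}$ is that of a centered Gaussian variable with a random variance $V$. Expressing central sections through densities at the origin, as in \cite{MP,ENT}, gives
\[
\frac{\vol_{k-1}\big(B_r^k\cap(1,\dots,1)^\perp\big)}{\vol_{k-1}(B_r^{k-1})}=\frac{\E\bar V_k^{-1/2}}{\E V^{-1/2}}.
\]
So these normalized diagonal sections are completely monotone in the dimension.

For an example in several variables, let $g$ be operator convex on $(0,\infty)$. Its integral representation shows that the divergence $D_g(P\|Q)=\sum_jQ(j)\,g(P(j)/Q(j))$ is a linear function plus a mixture of quadratic-over-linear functions of $(P,Q)$.

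\begin{corollary}
Let $(P_i,Q_i)$ be exchangeable pairs of random probability vectors with positive entries. Then $\E D_g(\bar P_k\|\bar Q_k)$ is completely monotone in $k$, provided it is finite.
\end{corollary}

By continuity, this covers the squared Hellinger distance and the Jensen--Shannon divergence between two empirical measures on a finite set, even when the two samples are paired and dependent. It also covers minus the entropy of one empirical measure. For i.i.d.\ samples that last case follows from Frullani's integral, and we do not claim it as new.

Finally we turn to matrices, where the hierarchy can stop after the second order. Take $X_i=v_iv_i^T+\ep I$ for four vectors in general position in $\R^3$. For $f=-\log\det$ the sequence \eqref{eq:point} equals $(2,1,0,0)\log(1/\ep)+O(1)$, so its third difference is negative for small $\ep$. The three-term inequality nevertheless holds for every matrix size.

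\begin{theorem}\label{thm:mat}
Let $g$ be a function on $(0,\infty)$ whose derivative is operator monotone. For exchangeable positive definite matrices $X_1,\dots,X_m$, the sequence $\al_k=\E\tr g(\bar X_k)$ is convex, provided it is finite. In particular, $\E\log\det\bar X_k$ is concave in $k$, and $\E\tr\bar X_k^{\,p}$ is concave for $0<p\leq1$ and convex for $1\leq p\leq2$.
\end{theorem}

This extends to matrices the log-concavity proved in \cite{LT} for $0<p<1$. Popoviciu-type inequalities for determinants and tensor powers of unnormalized sums appear in \cite{BeSr}.

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
We have already seen that (i) implies (ii). We show that (iii) is sufficient for (i) and necessary for (ii).

\smallskip
\noindent{\bf Sufficiency.} An affine function contributes a constant to \eqref{eq:point}. Write $M$ as a positive semidefinite density against its trace, and diagonalize the density at each $\theta$. This reduces the problem to $f=\ell^2/\la$, where $\ell$ and $\la$ are affine and $\la>0$ on $\Omega$.

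Let $\al_k$ denote the sequence \eqref{eq:point}. Put $y_i=\ell(x_i)$ and $\la_i=\la(x_i)$, and write $y_A$ and $\la_A$ for their sums over a nonempty set $A$. Define
\[
G(A)=\sum_{i\in A}\frac{y_i^2}{\la_i}-\frac{y_A^2}{\la_A}=\min_{c\in\R}\sum_{i\in A}\la_i\Big(\frac{y_i}{\la_i}-c\Big)^2 .
\]
The function $G$ vanishes on singletons and is nondecreasing under inclusion. Moreover,
\begin{equation}\label{eq:G}
\al_1-\al_k=\frac1{k\binom mk}\sum_{|A|=k}G(A),
\end{equation}
and Lagrange's identity gives
\[
W(A):=\la_AG(A)=\sum_{\{i,j\}\subset A}\frac{(y_i\la_j-y_j\la_i)^2}{\la_i\la_j}.
\]

Give the indices independent exponential lifetimes with rates $\la_i$, and let $N_t$ be the set of indices alive at time $t$. Thus $\PP(A\subset N_t)=e^{-t\la_A}$. The process $N_t$ runs through random sets $A_m\supset\dots\supset A_1$ with $|A_s|=s$, and its mean holding time in a state $A$ is $1/\la_A$. Since $W$ is a sum over pairs, for $k\geq2$ we obtain
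\[
\sum_{|A|=k}G(A)=\E\int_0^\infty\sum_{\substack{A\subset N_t\\|A|=k}}W(A)\,dt=\sum_{s=2}^m\binom{s-2}{k-2}\E\frac{W(A_s)}{\la_{A_s}}=\sum_{s=2}^m\binom{s-2}{k-2}\E G(A_s).
\]
Set $e_r=\E[G(A_{r+1})-G(A_r)]\geq0$, so that $\E G(A_s)=e_1+\dots+e_{s-1}$. We substitute this in \eqref{eq:G} and use
\[
\sum_{s=r+1}^m\binom{s-2}{k-2}=\binom{m-1}{k-1}-\binom{r-1}{k-1},\qquad k\binom mk=m\binom{m-1}{k-1}.
\]
The result, which is trivially true for $k=1$ as well, is
\[
\al_k=\al_1-\frac1m\sum_{r=1}^{m-1}e_r+\frac1m\sum_{r=1}^{m-1}e_r\,\frac{\binom{r-1}{k-1}}{\binom{m-1}{k-1}}.
\]
The last quotient is the probability that a uniformly chosen $(r-1)$-subset of $\{1,\dots,m-1\}$ contains $1,\dots,k-1$. Applying $\Delta^j$ in the variable $k$ gives the probability that it contains these elements and omits the next $j$. This is nonnegative, which proves (i).

\smallskip
\noindent{\bf Necessity.} Assume (ii). We use the necessity part of Theorem \ref{thm:bern}, whose proof in Section \ref{sec:bern} is independent of this section.

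\emph{Step 1: Reduction to smooth functions.} The mollification $f_\ep$ of $f$ by a nonnegative kernel supported in the $\ep$-ball satisfies (ii) on $\Omega_\ep=\{x:\overline B(x,\ep)\subset\Omega\}$. Suppose that each $f_\ep$ has a representation \eqref{eq:rep} with data $b_\ep,M_\ep$. For small $x$ we have
\[
f_\ep(x)+f_\ep(-x)-2f_\ep(0)\geq2x^TM_\ep(\R^d)\,x .
\]
Hence the masses of $M_\ep$, and then the vectors $b_\ep$, stay bounded. The compact sets $\Omega_\ep^\circ$ decrease to $\Omega^\circ$ as $\ep\downarrow0$, so a weak limit point represents $f$. We may therefore assume that $f$ is smooth. We may also assume that $f(0)=0$, $\nabla f(0)=0$, and that $\Omega$ contains the unit ball.

\emph{Step 2: A distribution representing $f$.} By Theorem \ref{thm:bern}, $f$ is operator convex on every segment in $\Omega$. Thus for each $w\in\R^d$ there is a positive measure $m_w$, supported in the polar of the interval $\{t:tw\in\Omega\}$, such that
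\begin{equation}\label{eq:line}
f(tw)=\int\frac{t^2}{1-\la t}\,dm_w(\la)\qquad\text{whenever }tw\in\Omega.
\end{equation}
In particular $m_w$ is supported in $[-|w|,|w|]$. If $P_k$ is the homogeneous term of degree $k\geq2$ in the Taylor series of $f$ at $0$, then $P_k(w)=\int\la^{k-2}dm_w$. So $|P_k(w)|\leq P_2(w)|w|^{k-2}\leq C|w|^k$ for real $w$. For real $u,v$, the top Fourier coefficient of $\phi\mapsto P_k(u\cos\phi+v\sin\phi)$ is $2^{-k}P_k(u-iv)$. It follows that $|P_k(w)|\leq C2^k|w|^k$ for complex $w$. Therefore
\[
F(w)=\sum_{k\geq2}\frac{P_k(w)}{(k-2)!}
\]
is entire and of exponential type. For real $w$ we have $|F(iw)|=|\int e^{i\la}dm_w|\leq C|w|^2$. The Paley--Wiener--Schwartz theorem now gives a compactly supported distribution $S$, in a variable $\theta\in\R^d$, with $F(w)=\langle S,e^{\theta\cdot w}\rangle$.

Comparing coefficients shows that $S$ is real, annihilates affine functions, and satisfies
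\begin{equation}\label{eq:radon}
\langle S,g(\theta\cdot w)\rangle=\int g''\,dm_w
\end{equation}
for polynomials $g$, hence for all smooth $g$. Fix a closed ball $K$, centered at $0$ and of radius at least $1$, whose interior contains the support of $S$. Let $U\subset\Omega$ be an open ball centered at $0$ such that $|\theta\cdot x|<1/2$ on $K\times U$. With $\eta(u)=u\log u$, equations \eqref{eq:line} and \eqref{eq:radon} give
\begin{equation}\label{eq:eta}
f(x)=\langle S,\eta(1-\theta\cdot x)\rangle,\qquad x\in U.
\end{equation}
The next two steps show that $S$ is nonpositive on concave functions.

\emph{Step 3: A family of concave test functions.} Fix $x_1,\dots,x_N\in U$ and set $\Lambda_i=1-\theta\cdot x_i$, so that $1/2\leq\Lambda_i\leq3/2$ on $K$. Let $c=(c_1,\dots,c_N)$ be a random vector with a smooth density supported in a cube $[a,b]^N$, where $a>0$. We claim that
\begin{equation}\label{eq:min}
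\Big\langle S,\ \E\min_i\frac{1-\theta\cdot x_i}{c_i}\Big\rangle\leq0 .
\end{equation}

First take weights $y_i>0$ with sum $r$, and let $X_1,X_2,\dots$ be i.i.d.\ with law $r^{-1}\sum_iy_i\delta_{x_i}$. Put
\[
L=L(t,\theta)=\frac1r\sum_iy_ie^{-t\Lambda_i},\qquad Z_k=\sum_{l=1}^k(1-\theta\cdot X_l).
\]
Since $k\eta(Z_k/k)-\eta(Z_k)$ is affine in $\theta$, \eqref{eq:eta} gives $k\al_k=\langle S,\E\eta(Z_k)\rangle$. We also have $\E e^{-tZ_k}=L^k$ and
\[
\eta(u)=\int_0^\infty\big(e^{-tu}-1+u(1-e^{-t})\big)\frac{dt}{t^2}.
\]
In an $m$-th difference with $m\geq2$ the terms that are affine in $k$ cancel. Hence
\[
0\leq m\Delta^{m-1}\al_1=\sum_{k=1}^m(-1)^{k-1}\binom mk k\al_k=-\Big\langle S,\int_0^\infty(1-L)^m\frac{dt}{t^2}\Big\rangle .
\]
The $\theta$-derivatives of order $l$ of the last integral are $O(m^l)$ on $K$. So we may multiply by $e^{-r}r^m/m!$ and sum over $m\geq2$, obtaining
\begin{equation}\label{eq:pois}
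\Big\langle S,\int_0^\infty\big[e^{-rL}-e^{-r}-re^{-r}(1-L)\big]\frac{dt}{t^2}\Big\rangle\leq0 .
\end{equation}

Now choose $y_i=e^{Rc_i}$, so that $rL=\sum_ie^{R(c_i-t\Lambda_i)}$, and take the expectation over $c$. Let $\Psi$ be the joint distribution function of $c$. We check that, as $R\to\infty$, the averaged integral in \eqref{eq:pois} converges in $C^\infty(K)$ to
\[
\int_0^\infty\Psi(t\Lambda_1,\dots,t\Lambda_N)\frac{dt}{t^2}=\E\min_i\frac{\Lambda_i}{c_i}.
\]

For $t\leq a/3$ we have $\Psi(t\Lambda)=0$ and $rL\geq e^{Ra/2}$. By Taylor's formula the bracket in \eqref{eq:pois} equals
\[
r^2(1-L)^2\int_0^1(1-\sigma)e^{-r+\sigma r(1-L)}\,d\sigma .
\]
The exponent here is at most $-rL$, the function $(1-L)/t$ has uniformly bounded $\theta$-derivatives, and $r\leq Ne^{Rb}$. So the contribution of this range tends to zero with all its derivatives.

For $t\geq a/3$, the last two terms of the bracket tend to zero uniformly, with all their $\theta$-derivatives. For the first term we have
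\[
\E e^{-rL}=\E\,\Psi(t\Lambda-\gamma/R),
\]
where $\gamma$ has independent coordinates with distribution function $\exp(-e^{-x})$. All derivatives of $\Psi$ are bounded, which gives the required convergence for $a/3\leq t\leq4b$. For $t\geq4b$ we have $\Psi(t\Lambda)=1$ and $c_i-t\Lambda_i\leq-t/4$. There the $\theta$-derivatives of order $l\geq0$ of $e^{-rL}-1$ are $O((Rt)^le^{-Rt/4})$. This proves \eqref{eq:min}.

\emph{Step 4: All concave test functions.} The family in \eqref{eq:min} is stable under small translations of $\theta$, because
\[
\frac{1-(\theta+\tau)\cdot x_i}{c_i}=\frac{1-\theta\cdot x_i'}{c_i'},\qquad (x_i',c_i')=\frac{(x_i,c_i)}{1-\tau\cdot x_i}.
\]
Let $S_\ep$ be a mollification of $S$ by a nonnegative kernel. If $\ep$ is small, then $S_\ep$ is supported in $K$ and satisfies \eqref{eq:min} for all $x_i\in\frac12U$. Since $S_\ep$ is a smooth function, we may let the law of $c$ concentrate at any point of $(0,\infty)^N$. Thus $S_\ep$ is nonpositive on every finite minimum of functions $(1-\theta\cdot x)/c$ with $x\in\frac12U$ and $c>0$.

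Let $H$ be a polynomial that is concave on $K$. Adding a constant to $H$ does not change $\langle S_\ep,H\rangle$. If the constant is large, every tangent plane of $H$ at a point of $K$ has the form just described. On $K$ the function $H$ is a uniform limit of finite minima of these planes. Hence $\langle S_\ep,H\rangle\leq0$, and letting $\ep\to0$ gives $\langle S,H\rangle\leq0$.

\emph{Step 5: The measure $M$.} We use a standard duality between convexity and positive matrix measures (compare \cite{BB}). The map $\nabla^2H\mapsto\langle S,H\rangle$ is well defined on Hessians of polynomials. By Step 4 it is nonnegative on those that are positive semidefinite on $K$. Its domain contains the constant identity matrix, which is interior to the positive cone in the space of continuous symmetric matrix functions on $K$. By Krein's extension theorem it extends to a positive functional on that space. So there is a positive semidefinite matrix measure $M$ on $K$ with
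\[
\langle S,H\rangle=\int_K\tr(\nabla^2H\,dM).
\]
By \eqref{eq:radon}, $m_w$ is the image of the scalar measure $w^TMw$ under $\theta\mapsto\theta\cdot w$.

Let $\theta_0\notin\Omega^\circ$. The set $\{w\in\Omega:\theta_0\cdot w>1\}$ is open and nonempty, so it contains a basis $w_1,\dots,w_d$. The measures $m_{w_i}$ vanish on $(1,\infty)$, hence all $w_i^TMw_i$ vanish near $\theta_0$. By positivity $M$ vanishes there too. Thus $M$ is supported in $\Omega^\circ$, and \eqref{eq:line} with $t=1$ becomes \eqref{eq:rep}.
\end{proof}

\section{Proof of Theorem \ref{thm:bern}}\label{sec:bern}

\begin{proof}
\noindent{\bf Sufficiency.} Let $f$ be operator convex. Apply the sufficiency part of Theorem \ref{thm:main}, on the interval $(0,1)$, to variables with values $\ep$ and $1-\ep$, and let $\ep\to0$.

\smallskip
\noindent{\bf Necessity.} Suppose that $(B_kf(q))$ is completely monotone for every $q$. Subtracting an affine function, assume $f(0)=f(1)=0$. Define
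\[
\p(s,t)=-\frac{s+t}{st}\,f\Big(\frac t{s+t}\Big),\qquad s,t>0 .
\]
This function is continuous and homogeneous of degree $-1$. We will show that it is the Laplace transform of a positive measure.

Since $B_1f=0$ and $B_kf(q)\to f(q)$, formula \eqref{eq:haus} gives positive measures $\mu_q$ with
\[
-B_{n+2}f(q)=\int(1-u^{n+1})\,d\mu_q(u)=(n+1)\int_0^1v^n\mu_q([0,v])\,dv,\qquad n\geq0.
\]
For $0<q<1$ we divide by $(n+1)q(1-q)$ and find
\begin{equation}\label{eq:pn}
p_n(q):=\sum_{a+b=n}\binom nb\p(a+1,b+1)(1-q)^aq^b=\int_{[0,1]}v^n\,d\omega_q(v),
\end{equation}
where $\omega_q$ has a nonnegative, nondecreasing density. Its mass is $c=\p(1,1)$, so $\omega_q([0,v])\leq cv$. The moments of $\omega_q$ are polynomials in $q$. Hence, as $q\to0$, $\omega_q$ converges weakly to a measure $\omega_0$ satisfying \eqref{eq:pn} and the same bound. Consequently
\[
\psi(z)=\int v^{z-1}\,d\omega_0(v)
\]
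is holomorphic for $\re z>0$ and bounded for $\re z\geq1$, and $\psi(j)=\p(j,1)$ for integers $j\geq1$.

\emph{Step 1: Each variable separately.} We claim that $\p(s,1)=\psi(s)$ for all $s>0$.

If $P$ is a polynomial of degree $N\geq1$, then by \eqref{eq:pn} the function $q\mapsto\int P\,d\omega_q$ is a polynomial of degree at most $N$. It is bounded by $c\|P\|_\infty$ on $[0,1]$. Let $\mathcal L_i(P)$ be its $i$-th derivative at $q=0$. Markov's inequality for polynomials gives
\[
|\mathcal L_i(P)|\leq c\,(2N^2)^i\|P\|_\infty .
\]
Substitute $v=\cos^2\phi$. Then $\cos2N\phi$ is a polynomial of degree $N$ in $v$, with norm $1$. By expanding in cosine series, $\mathcal L_i$ extends to a bounded functional on the even $\pi$-periodic functions of class $C^{2i+2}$. For $\re z>i+1$ the function $|\cos\phi|^{2z}$ belongs to this space, depends holomorphically on $z$, and has norm $O(|z|^{2i+2})$. So $h_i(z)=\mathcal L_i(|\cos\phi|^{2z})$ is holomorphic and of polynomial growth in that half-plane, and $h_i(n)=p_n^{(i)}(0)$ for integers $n>i+1$.

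The coefficients of $p_n$ in the Bernstein basis are recovered from its derivatives at $0$ by
\[
\p(n-b+1,b+1)=\sum_{i=0}^b\binom bi\frac{p_n^{(i)}(0)}{n(n-1)\cdots(n-i+1)},\qquad 0\leq b\leq n.
\]
Fix an integer $k\geq1$. On the right, put $b=k-1$, replace $p_n^{(i)}(0)$ by $h_i(n)$, and set $n=z+k-2$. This defines a holomorphic function $\Phi_k(z)$ of polynomial growth on $\re z>2$, with $\Phi_k(j)=\p(j,k)$ for all integers $j\geq3$.

By homogeneity, $k\Phi_k(kj)=\p(j,1)=\psi(j)$ for $j\geq3$. Carlson's theorem says that a holomorphic function of polynomial growth in a right half-plane is determined by its values at the large integers. Hence $k\Phi_k(kz)=\psi(z)$, first for $\re z>2$ and then, by continuation, for $\re z>2/k$. Taking $z=j/k$ with $j\geq3$, we get
\[
\p(j/k,1)=k\p(j,k)=\psi(j/k).
\]
Every positive rational number has this form, so the claim follows by continuity.

It follows that $\p(s,t)=t^{-1}\int v^{s/t-1}d\omega_0(v)$. Substitute $x=v^{1/t}$, and repeat the whole argument for $f(1-\cdot)$. We obtain finite positive measures $\nu_t$ and $\tilde\nu_s$ on $(0,1]$ such that
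\begin{equation}\label{eq:sep}
\p(s,t)=\int x^{s-1}\,d\nu_t(x)=\int x^{t-1}\,d\tilde\nu_s(x),\qquad s,t>0 .
\end{equation}
In particular $\p$ is nonnegative, and nonincreasing in each variable.

\emph{Step 2: Both variables together.} This step is a two-variable form of Ramanujan's master theorem. Consider the entire function
\[
Q(y,z)=\sum_{a,b\geq0}\p(a+1,b+1)\frac{(-y)^a(-z)^b}{a!\,b!}.
\]
For $y,z>0$ and $q=z/(y+z)$, grouping the terms by degree and using \eqref{eq:pn} gives
\[
Q(y,z)=\int e^{-(y+z)v}\,d\omega_q(v)\geq0 .
\]
On the other hand, \eqref{eq:sep} gives $Q(y,z)=\sum_b\frac{(-z)^b}{b!}\int e^{-yx}d\nu_{b+1}(x)$. Therefore, for $0<s<1$,
\[
\int_0^\infty y^{-s}Q(y,z)\,dy=\Gamma(1-s)\sum_{b\geq0}\frac{(-z)^b}{b!}\p(s,b+1)=\Gamma(1-s)\int e^{-zx}\,d\tilde\nu_s(x).
\]
Termwise integration is allowed because $\sum_bz^b\p(s,b+1)/b!\leq e^z\p(s,1)$. A second integration yields
\begin{equation}\label{eq:mellin}
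\int_0^\infty\!\!\int_0^\infty y^{-s}z^{-t}Q(y,z)\,dy\,dz=\Gamma(1-s)\Gamma(1-t)\,\p(s,t),\qquad0<s,t<1 .
\end{equation}

\emph{Step 3: Removing the Gamma factors.} Replace $(s,t)$ by $(\ep s,\ep t)$ in \eqref{eq:mellin} and use homogeneity. Let $\rho_\ep$ be the image of the positive measure $\ep Q\,dy\,dz$ under $(\xi,\zeta)=(\ep\log y,\ep\log z)$. Then
\[
\int_{\R^2}e^{-s\xi-t\zeta}\,d\rho_\ep=\Gamma(1-\ep s)\Gamma(1-\ep t)\,\p(s,t),\qquad0<s,t<1/\ep .
\]
As $\ep\to0$, the right side tends to $\p(s,t)$ on the whole open quadrant. By the continuity theorem for moment generating functions, applied to $e^{-\xi-\zeta}d\rho_\ep$, there is a unique positive measure $\rho$ on $\R^2$ with
\[
\p(s,t)=\int e^{-s\xi-t\zeta}\,d\rho,\qquad s,t>0 .
\]
Since $\p$ is nonincreasing in each variable, $\rho$ is supported in $[0,\infty)^2$. Homogeneity and uniqueness give $\rho(rE)=r\rho(E)$ for all Borel sets $E$ and all $r>0$. So $\rho$ has no atom at the origin, and in the coordinates $(\xi,\zeta)=r(1-\kappa,\kappa)$ it equals $dr\,d\sigma(\kappa)$ for a finite positive measure $\sigma$ on $[0,1]$. Integrating in $r$, we conclude that
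\[
f(x)=-x(1-x)\p(1-x,x)=\int_{[0,1]}\frac{-x(1-x)}{(1-\kappa)(1-x)+\kappa x}\,d\sigma(\kappa),\qquad0<x<1 .
\]
For $\kappa\in\{0,1\}$ the integrand is affine in $x$. For $0<\kappa<1$, writing $\la(x)$ for its denominator, it equals
\[
\frac1{4\kappa(1-\kappa)}\bigg[\frac{\big((1-\kappa)(1-x)-\kappa x\big)^2}{\la(x)}-\la(x)\bigg].
\]
This is an affine function plus a nonnegative multiple of $1/\la(x)$, or of $x^2$ when $\kappa=1/2$. Hence it is operator convex on $(0,1)$. So is $f$, and continuity extends this to $[0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm:mat}}

\begin{proof}
Integrating L\"owner's representation of $g'$ \cite[Chapter V]{Bhatia} gives
\[
g(x)=a+bx+cx^2+\int_{[0,\infty)}\Big(\frac{x-1}{1+s}-\log\frac{x+s}{1+s}\Big)d\mu(s),
\]
with $c\geq0$ and $\mu$ positive. The function $\tr X^2$ is covered by Theorem \ref{thm:main}, and the shift by $s$ can be absorbed in the matrices. Also, $\Delta^2\al_k$ involves only $k+2$ of the variables. It therefore suffices to prove that $\Delta^2\al_{m-2}\geq0$, where $\al_k$ is the sequence \eqref{eq:point} for $f=-\log\det$ and for fixed positive definite $n\times n$ matrices $A_1,\dots,A_m$ with $m\geq3$.

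A congruence changes this sequence by a constant, so we may assume that $\sum_iA_i=I$. Put $C_i=A_i(I-A_i)^{-1}$. For $i\neq j$ we have
\[
I-A_i-A_j=(I-A_i)(I-C_iC_j)(I-A_j).
\]
Moreover $A_i<I-A_j$ implies $C_j<C_i^{-1}$, so the eigenvalues of $C_iC_j$ lie in $(0,1)$. Taking determinants gives
\begin{equation}\label{eq:det}
\Delta^2\al_{m-2}=-\frac1{m(m-1)}\sum_{i\neq j}\log\det(I-C_iC_j)+n\log\Big(1-\frac1{(m-1)^2}\Big).
\end{equation}

We bound these eigenvalues on average by the rank argument behind the Welch bound \cite{Welch}. Let $V$ be the block column with entries $A_i^{1/2}$, so that $V^*V=I$. Let $D$ be block diagonal with entries $(I-A_i)^{-1/2}$. The matrix $T=D(I-VV^*)D$ is positive semidefinite of rank $(m-1)n$. Its diagonal blocks equal $I$, and its other blocks are $-C_i^{1/2}C_j^{1/2}$. By the Cauchy--Schwarz inequality for its nonzero eigenvalues,
\[
mn+\sum_{i\neq j}\tr(C_iC_j)=\tr T^2\geq\frac{(\tr T)^2}{(m-1)n}=\frac{m^2n}{m-1}.
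\]
Thus the mean of the $nm(m-1)$ eigenvalues of the matrices $C_iC_j$, $i\neq j$, is at least $(m-1)^{-2}$. The function $-\log(1-u)$ is convex and increasing, so Jensen's inequality shows that \eqref{eq:det} is nonnegative.
\end{proof}

\end{document}
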